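\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\def\KK{\boldsymbol{K}}
\def\mo{{\mathfrak o}}
\def\mm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\ra{\rightarrow}
\newcommand{\Ker}{{\rm Ker}}

\begin{document}

\title{Algebraic dependence and valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bogomolov--Tschinkel version of the
birational section conjecture, and correct one clause of its statement.
\end{abstract}


\maketitle

\section{Introduction}
\label{sect:intro}

A basic question of birational anabelian geometry is which maps between
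groups attached to fields come from geometry. For function fields $K/k$
and $L/l$, Kummer theory leads one to ask this about homomorphisms
$$
\psi: K^\times/k^\times\ra L^\times/l^\times
$$
that preserve algebraic dependence (see \cite{bt-intro}).
Bogomolov and Tschinkel gave an answer when $k$ and $l$ are algebraic
closures of finite fields \cite[Section 4]{gtpg}. Unless its image lies
in a one-dimensional subfield, $\psi$ is either a power of a
{\em field embedding} or trivial on the principal units of a
{\em valuation}.

The known proofs of the two halves are long. In \cite{gtpg} the valuation
comes from a case analysis on projective planes and from the theory of flag
maps \cite{bt-comm}. Bogomolov, Rovinsky and Tschinkel \cite{brt} extended
this method to general fields, using the colorings of Hales and Straus
\cite{hs}. For the field embedding, \cite{gtpg} refers to \cite{bt-milnor},
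where a functional equation is solved in characteristic zero; Rovinsky found
a shorter solution with differential forms \cite[Proposition 9]{bt-intro}.
Cadoret and Pirutka \cite{cp} treated bijective $\psi$ in all
characteristics, by combining differential forms with a descent from
$K^\times/p$. Further results on isomorphisms are in \cite{topaz},
\cite{oai-bp} and \cite{oai-p}.

Here we prove both halves from standard facts about valuations and curves.
The valuation may be any one whose ring contains all $r$ with
$\psi(r)\neq\psi(1-r)$, so we only have to show that these elements generate
a ring which is not a field (Section~\ref{sect:val}). For the embedding, we
reduce along a divisor to see that the images of all subfields $k(x)$ define
the same curve. This curve has too many automorphisms to be anything but
$\P^1$, and a coordinate on it gives the embedding
(Section~\ref{sect:curves}). Inseparability needs no separate treatment.

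One clause of the theorem in \cite{gtpg} cannot be proved as stated. It
asserts that the map induced by $\psi$ on the residue field is injective,
and Example~\ref{exam:counter} is a counterexample. We prove all the other
assertions without change. We also show that this clause can fail only when
the induced map lands in a one-dimensional subfield, and that the valuation
we construct satisfies it whenever any valuation does.

\section{Multiplicative groups and algebraic dependence}
\label{sect:setup}

Let $k=\bar{\F}_p$, let $l$ be an algebraic closure of a finite field, and
let $K/k$ and $L/l$ be function fields. A subfield is {\em one-dimensional}
if it is an extension of the ground field of transcendence degree one.
We consider homomorphisms
$$
\psi: K^\times/k^\times\ra L^\times/l^\times,
$$
viewed as functions on $K^\times$, and the conditions:
\begin{itemize}
\item[(a)] each one-dimensional $E\subset K$ has
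$\psi(E^\times)\subseteq F^\times/l^\times$ for some one-dimensional
$F\subset L$;
\item[(b)] the image of $\psi$ contains the classes of two elements
algebraically independent over $l$.
\end{itemize}
We use the following notation.
\begin{itemize}
\item $A:=\bar{L}^\times/l^\times$, and $[f]\in A$ is the class of $f$.
The group $A$ is uniquely divisible and contains $L^\times/l^\times$.
\item A {\em component} is a subgroup
$\overline{l(f)}{}^\times/l^\times\subset A$, with
$f\in\bar{L}\setminus l$. Components are $\Q$-subspaces, and each element
other than $1$ lies in exactly one of them. Two elements are
{\em independent} if no component contains both.
\item A valuation $\nu$ has ring $\mo_\nu$, maximal ideal $\mm_\nu$ and
residue field $\KK_\nu$. All valuations are trivial on $k$ and on $l$.
\item A valuation $\nu$ of $K$ is {\em compatible} with $\psi$ if it is
nontrivial and $\psi(1+\mm_\nu)=1$. The restriction of $\psi$ to
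$\mo_\nu^\times$ then induces
$$
\psi_\nu:\KK_\nu^\times/k^\times\ra L^\times/l^\times.
$$
\end{itemize}

\begin{exam}
\label{exam:main}
There are two sources of maps satisfying (a), both described in
\cite[Section 4]{gtpg}.
\begin{enumerate}
\item A field embedding $\phi:K\ra L$ and an integer $m$ give the map
$[\phi]^m: x\mapsto[\phi(x)]^m$.
\item Let $\nu$ be compatible with $\psi$, and let $E\subset K$ be
one-dimensional. If $\nu$ is trivial on $E$, then $E$ embeds into
$\KK_\nu$. If not, $\nu|_E$ is discrete with residue field $k$, so that
$\psi(E^\times)$ is cyclic. Hence (a) for $\psi_\nu$ implies (a) for $\psi$.
\end{enumerate}
\end{exam}

When the image of $\psi_\nu$ lies in one component, (a) holds automatically
and says nothing about the kernel of $\psi_\nu$.

\begin{exam}
\label{exam:counter}
Let $K=L=k(x,y)$. Expand $f\in K^\times$ as a Laurent series in $y$, with
lowest term $f_0(x)y^n$. Let $i$ and $j$ be the orders of $f_0$ at $0$ and
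$1$, and put
$$
\psi(f):=[x^i(1-x)^jy^n].
$$
This homomorphism is not injective. It satisfies (b), and it satisfies (a)
by Example~\ref{exam:main}(2), applied to the $y$-adic valuation.
Let $\mu$ be {\em any} compatible valuation. As $\psi(k(x)^\times)$ is not
cyclic, $\mu$ is trivial on $k(x)$. For $c\in k\setminus\{0,1\}$, the residue
of $x-c$ is therefore nonconstant, while $\psi(x-c)=1$.
So $\psi_\mu$ is never injective.
\end{exam}

\begin{thm}
\label{thm:main}
Let $\psi$ satisfy {\rm (a)} and {\rm (b)}.

If $\psi$ is injective, then $\psi=[\phi]^m$ for a field embedding
$\phi:K\ra L$ and an integer $m$ coprime to $p$.

If $\psi$ is not injective, then $K$ has a nontrivial valuation $\nu$ such
that:
\begin{enumerate}
\item $\psi$ is trivial on $1+\mm_\nu$;
\item $\psi_\nu$ satisfies {\rm (a)};
\item either the image of $\psi_\nu$ lies in $F^\times/l^\times$ for a
one-dimensional $F\subset L$, or $\psi_\nu$ is injective and equals
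$[\phi]^m$ for a field embedding $\phi:\KK_\nu\ra L$ and an integer $m$
coprime to $p$;
\item in either case, $\psi_\nu$ is injective as soon as $\psi_\mu$ is
injective for some compatible valuation $\mu$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 11]{gtpg}, with (3) and (4) in place of the
unconditional injectivity of $\psi_\nu$. Example~\ref{exam:counter} falls
under Case (A) at the end of the proof given there.

We rely on three standard facts. For the first two see
\cite[Chapters 2 and 3]{ep}; for the third see
\cite[Corollary IV.4.7]{hart} and \cite[Theorem 1.11]{dm}.
\begin{itemize}
\item[(V1)] If $t$ is a nonunit of a subring $B$ of a field, then some
valuation ring of the field contains $B$ and has $t$ in its maximal ideal
(Chevalley). A valuation of a field $F$ extends to every overfield, and one
may require a given element transcendental over $F$ to be a unit with
transcendental residue (Gauss).
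\item[(V2)] The valuation rings of $K$ properly contained in $\mo_\nu$ are
the preimages of the rings of nontrivial valuations of $\KK_\nu$. Their
residue fields have smaller transcendence degree over $k$ than $\KK_\nu$.
\item[(C)] If $2g-2+n>0$, a smooth projective curve of genus $g$ over $l$ has
only finitely many automorphisms preserving a given set of $n$ points.
\end{itemize}

The only consequence of (a) that we need is:
\begin{itemize}
\item[(a$'$)] for $x\neq 0,1$, some component contains both $\psi(x)$ and
$\psi(1-x)$.
\end{itemize}
This component is unique unless both classes are trivial, and we denote it by
$C_x$. Condition (b) is used through the following observation:
\begin{itemize}
\item[($*$)] if $\alpha,\beta\in A$ are independent, then the pairs
$(a,b)\in\Q^2$ with $\alpha^a\beta^b$ in a given coset of a component lie on
an affine line.
\end{itemize}
Indeed, the preimage of the component is a proper subspace of $\Q^2$. In
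particular, finitely many cosets of components never cover the image of
$\psi$.

The proof divides according to whether the first of the sets
\begin{align*}
M&:=\{x\in K\setminus\{0,1\}\mid \psi(x)\neq 1,\ \psi(1-x)=1\},\\
R&:=\{r\in K\setminus\{0,1\}\mid \psi(r)\neq\psi(1-r)\}
\end{align*}
is empty. Note that $M\subseteq R$. In the next two sections $K$ may be
{\em any} field containing $k$, and we assume only (a$'$) and (b). This will
let us apply the results to residue fields.

\section{Algebraic dependence and valuations}
\label{sect:val}

In this section $\psi$ may take values anywhere in $A$.
Since $1-1/u=-(1-u)/u$, for $u\neq 0,1$ we have
\begin{equation}
\label{eqn:inv}
1/u\in R \iff \psi(1-u)\neq 1.
\end{equation}
Hence, for every valuation $\nu$ of $K$,
\begin{equation}
\label{eqn:crit}
\psi(1+\mm_\nu)=1 \iff R\subseteq\mo_\nu.
\end{equation}
The set $M$ and the identity used in the next proof are familiar from the
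theory of rigid elements \cite{ware}, \cite{aej}.

\begin{lemm}
\label{lemm:key}
If $x\in M$, $r\in R$ and $\psi(x)\notin C_r$, then $rx\in M$.
\end{lemm}

\begin{proof}
Write
$$
1-rx=(1-r)(1-s),\qquad s:=r(1-x)/(r-1).
$$
The class $\psi(s)=\psi(r)/\psi(1-r)$ is a nontrivial element of $C_r$. So
$C_s=C_r$, and $\psi(1-rx)\in C_r$. On the other hand $\psi(rx)\notin C_r$,
so that $\psi(rx)\neq 1$ and $C_{rx}\neq C_r$. Thus
$\psi(1-rx)\in C_r\cap C_{rx}=1$.
\end{proof}

\begin{prop}
\label{prop:val}
If $M\neq\emptyset$, then $K$ has a compatible valuation.
\end{prop}

\begin{proof}
As $A$ is uniquely divisible, $\psi$ extends to the perfect closure of $K$.
Condition (a$'$) persists, because $(1-u)^p=1-u^p$, and a compatible
valuation of the perfect closure restricts to one of $K$. So we assume that
$K$ is perfect. Then $M$ is closed under $p$-th roots.

Fix $x\in M$. By (b) there is a $y$ with $\psi(y)\notin C_x$. If $y\notin R$,
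then $\psi(1-y)=\psi(y)\neq1$, and $1/y\in R$ by \eqref{eqn:inv}. So we may
take $y\in R$. Put
$$
P:=\{x^ay^b\mid a,b\in\Z[1/p],\ a,b>0\}.
$$
Start from $x$, multiply repeatedly by $y$, and then repeatedly by $x$.
Lemma~\ref{lemm:key} applies each time and gives $x^ay^b\in M$ for all
integers $a,b\ge1$. Taking roots, we get $P\subseteq M$. Therefore $1$
belongs to
$$
N:=\{0\}\cup\{z\in K^\times\mid zt\in M
\text{ for all } t\in P \text{ with } \psi(zt)\neq1\}.
$$

\smallskip
{\em Step 1: $RN\subseteq N$.}
Let $r\in R$, $0\neq z\in N$ and $t=x^ay^b\in P$, with $\psi(rzt)\neq1$.
Factorizations $t=t't''$ in $P$ are parametrized by the points of $\Z[1/p]^2$
in the open rectangle $(0,a)\times(0,b)$, and two lines do not cover these
points. By ($*$), there is a factorization with
$$
\psi(zt')\notin C_r,\qquad \psi(t'')\notin C_{rzt}.
$$
The first condition gives $zt'\in M$, and then $rzt'\in M$ by
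Lemma~\ref{lemm:key}. The second gives $C_{t''}\neq C_{rzt}$, so neither
$\psi(rzt)$ nor $\psi(rzt')$ lies in $C_{t''}$. Since $t''\in R$, the lemma
applies again, and $rzt\in M$.

\smallskip
{\em Step 2: $N+N\subseteq N$.}
Let $z,w\in N$, with $z$, $w$ and $z+w$ nonzero. If $\psi(z+w)\neq\psi(z)$,
then $(z+w)/w\in R$, and $z+w\in N$ by Step 1. By symmetry, we are left with
the case
$$
\psi(z)=\psi(w)=\psi(z+w).
$$
Let $t\in P$ with $\psi((z+w)t)\neq1$. Then $zt\in M$. So $r:=1/(1-zt)$ has
$\psi(r)=1$, and $r\in R$ by \eqref{eqn:inv}. Step 1 gives $rw\in N$, whence
$rwt\in M$. Now $\psi$ is trivial on both factors of
$$
1-(z+w)t=(1-zt)(1-rwt),
$$
and so $(z+w)t\in M$.

\smallskip
{\em Step 3.}
The ring $B:=\F_p[R]$ consists of sums of products of elements of $R$, the
empty product included. Thus $B\subseteq N$. The element $t:=xy\in P$ lies
in $B$. By \eqref{eqn:inv} we have $t^{-1}\notin M$, although
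$\psi(t^{-1})\neq1$. Hence $t^{-2}\notin N$, and $t$ is not a unit of $B$.
By (V1), the ring of some nontrivial valuation contains $B$, and this
valuation is compatible by \eqref{eqn:crit}.
\end{proof}

\section{Algebraic dependence and curves}
\label{sect:curves}

In this section $\psi$ takes values in $L^\times/l^\times$, and
$M=\emptyset$. Then
$$
\kappa:=\{0\}\cup\{u\in K^\times\mid\psi(u)=1\}
$$
is stable under $u\mapsto 1-u$, so it is a subfield of $K$ containing $k$.

For $x\in K\setminus\kappa$, let $F_x\subset L$ be the field generated over
$l$ by the lifts of the elements of $\psi(k(x)^\times)$. This group is
generated by the classes $\psi(x-a)$, $a\in k$. They lie in $C_x$, since for
$a\neq0$ we have $\psi(x-a)=\psi(1-x/a)$ and $\psi(x/a)=\psi(x)$. As $L/l$ is
finitely generated, $F_x$ is the function field of a smooth projective curve
over $l$. It depends only on $k(x)$.

\begin{lemm}
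\label{lemm:finite}
Let $z\in K\setminus\kappa$. A finitely generated subgroup $G\subset A$
contains $\psi(z-c)$ for only finitely many $c\in k$.
\end{lemm}

\begin{proof}
Choose $u_1,\dots,u_n\in k(z)^\times$ whose images generate
$G\cap\psi(k(z)^\times)$. Let $S\subset\P^1(k)$ consist of $\infty$ and their
zeros and poles. Suppose that $c\notin S$ and $\psi(z-c)\in G$. Then $z-c$ is
the product of a Laurent monomial in the $u_i$ and an element $e$ of the field
$E:=\kappa\cap k(z)$. Outside $S$, the only zero of $e$ is a simple zero at
$c$. In particular $k\subsetneq E\subsetneq k(z)$, so $E$ defines a finite
map $\pi$ of degree $\ge2$ from $\P^1$ to a smooth curve. The divisor of
zeros of $e$ contains the fiber $\pi^*(\pi(c))$, which has degree $\ge 2$ and
must therefore meet $S$. So $c$ lies in the finite set $\pi^{-1}(\pi(S))$.
\end{proof}

The next lemma starts from the identities $x-cy=(x-a)-(cy-a)$, as do the
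arguments of \cite{bt-milnor} and \cite{cp}. Those papers solve the resulting
functional equations. We instead reduce along one valuation of $L$, which
serves for all $a$ at once.

\begin{lemm}
\label{lemm:transport}
For all $x,x'\in K\setminus\kappa$ there is an $l$-isomorphism
$F_x\ra F_{x'}$ which sends $\psi(x-a)$ to $\psi(x'-a)$ for every $a\in k$.
\end{lemm}

\begin{proof}
Write $x\sim x'$ if such an isomorphism exists; this is an equivalence
relation. By ($*$), there is a $y$ with $\psi(y)\notin C_x\cup C_{x'}$. It is
enough to prove that $x\sim cy$ for all but finitely many $c\in k^\times$,
since the same will then hold for $x'$.

Put $z:=x/y$, and let $f,g\in L$ be lifts of $\psi(x),\psi(y)$. The classes
in $F_z^\times/l^\times$ with divisors supported on the zeros and poles of
$f/g$ form a finitely generated group. By Lemma~\ref{lemm:finite}, for all
but finitely many $c\in k^\times$ there is a valuation $\mu$ of $F_z$ with
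$$
\mu(f/g)=0,\qquad \mu(\psi(z-c))\neq0.
$$
Its residue field is $l$. Since $g$ is transcendental over $F_z$, we can
extend $\mu$ to $L$ so that $g$ is a unit with residue outside $l$. Then
$f=(f/g)g$ is such a unit as well.

If $h$ is a unit with residue outside $l$, then $\mu$ is trivial on $l(h)$,
and hence on its algebraic closure in $L$. In particular, $\mu$ is trivial on
$F_x$ and $F_y$, and reduction embeds both fields into the residue field of
$\mu$. For $a\in k$ consider
$$
u:=\frac{x-a}{cy-a},\qquad 1-u=(c-z)\,\frac{y}{cy-a}.
$$
We have $\mu(\psi(u))=0$ and $\mu(\psi(1-u))\neq0$. By (a$'$) and the remark
just made, a lift of $\psi(u)$ must have its residue in $l^\times$. In other
words, $\psi(x-a)$ and $\psi(cy-a)$ have the same reduction, for every $a$.
So $F_x$ and $F_{cy}=F_y$ have the same image in the residue field, and this
identification shows that $x\sim cy$.
\end{proof}

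\begin{lemm}
\label{lemm:line}
There is an integer $m\neq0$ such that, for every $x\in K\setminus\kappa$,
exactly one element $X=\lambda(x)\in L\setminus l$ satisfies
\begin{equation}
\label{eqn:normal}
\psi(x)=[X]^m,\qquad \psi(1-x)=[1-X]^m.
\end{equation}
\end{lemm}

\begin{proof}
For uniqueness, note that \eqref{eqn:normal} determines $[X]$ and $[1-X]$,
and that $1-\alpha X=\beta(1-X)$ with $\alpha,\beta\in l$ forces
$\alpha=\beta=1$. For existence, Lemma~\ref{lemm:transport} shows that it is
enough to find $m$ and $X\in F_x$ for a single $x$.

Apply that lemma with $x'=cx$, $c\in k^\times$. We get automorphisms of $F_x$
which fix $\psi(x)$ and send $\psi(x-1)$ to $\psi(cx-1)$. They are pairwise
distinct, since $(cx-1)/(c'x-1)\notin\kappa$ for $c\neq c'$. They all
preserve the support of the divisor of $\psi(x)$, which has at least two
points. By (C), the curve is $\P^1$ and this divisor is $d(\fp-\fq)$, with
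$d>0$ and $\fp\neq\fq$.

Now take $x'=1-x$ and $x'=x/(1-x)$. It follows that the divisor of
$\psi(1-x)$ has the same shape $d(\fp'-\fq')$, and that so does the
difference $d(\fp-\fq-\fp'+\fq')$. Hence exactly one of the equalities
$\fq=\fq'$, $\fp=\fp'$ holds. In the first case let $m=d$, and let $X$ be the
coordinate with values $0,1,\infty$ at $\fp,\fp',\fq$. In the second case let
$m=-d$, and let $X$ be the coordinate with these values at $\fq,\fq',\fp$.
\end{proof}

What remains is a form of the fundamental theorem of projective geometry,
which in this situation can be checked directly.

\begin{prop}
\label{prop:emb}
If $M=\emptyset$, then $\psi$ is injective on $K^\times/k^\times$, and
$\psi=[\phi]^m$ for a field embedding $\phi:K\ra L$ and an integer $m$
coprime to $p$.
\end{prop}

\begin{proof}
{\em Step 1.}
By uniqueness in Lemma~\ref{lemm:line}, $\lambda(1-x)=1-\lambda(x)$. We claim
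that
\begin{equation}
\label{eqn:mult}
\lambda(xy)=\lambda(x)\lambda(y)
\quad\text{if $\psi(x)$ and $\psi(y)$ are independent.}
\end{equation}
Put $X=\lambda(x)$, $Y=\lambda(y)$ and $s=x(1-y)/(x-1)$, so that
$1-xy=(1-x)(1-s)$. By \eqref{eqn:normal} and the uniqueness of $m$-th roots
in $A$, there are $\alpha,\beta,\gamma\in l^\times$ with
$$
\lambda(xy)=\alpha XY,\qquad
\lambda(s)=\beta\,\frac{X(1-Y)}{X-1},\qquad
1-\lambda(xy)=\gamma(1-X)(1-\lambda(s)).
$$
Thus $1-\alpha XY=\gamma(1-X+\beta X-\beta XY)$. Since $X$ and $Y$ are
algebraically independent, $\gamma=\beta=\alpha=1$.

\smallskip
{\em Step 2.}
For $u\in K^\times$, choose $y$ with $y,uy\notin\kappa$ and set
$$
\phi(u):=\lambda(uy)/\lambda(y).
$$
By \eqref{eqn:mult}, the ratio does not change if $y$ is replaced by any $y'$
with $\psi(y'/y)\notin C_y\cup C_{uy}$. By ($*$), two choices of $y$ have a
common replacement, so $\phi$ is well defined. Choosing $y$ with
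$y,vy,uvy\notin\kappa$, we see that $\phi(uv)=\phi(u)\phi(v)$. Moreover,
$\psi=[\phi]^m$ by \eqref{eqn:normal}, and $\phi=\lambda$ outside $\kappa$ by
\eqref{eqn:mult}.

\smallskip
{\em Step 3.}
Let $u,v\in K^\times$ be distinct. If $v/u\notin\kappa$, then
$$
\phi(u-v)=\phi(u)\lambda(1-v/u)=\phi(u)(1-\lambda(v/u))=\phi(u)-\phi(v).
$$
If $v/u\in\kappa$, choose $w$ with $w/u\notin\kappa$. Then $w/v$ and
$(v-w)/(u-w)$ also lie outside the field $\kappa$, and the first case gives
$$
\phi(u-v)=\phi(u-w)-\phi(v-w)=\phi(u)-\phi(v).
$$
Exchanging $u$ and $v$ shows that $\phi(-1)=-1$. So $\phi$, extended by
$\phi(0)=0$, is a field embedding. In particular $L$ has characteristic $p$.
If $p$ divides $m$, we replace $(\phi,m)$ by $(\phi^p,m/p)$ until it no
longer does.

\smallskip
{\em Step 4.}
For $u\in\kappa^\times$ we have $[\phi(u)]^m=1$. Hence $\phi$ embeds $\kappa$
into $l$. So $\kappa$ is algebraic over $\F_p$, and $\kappa=k$.
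\end{proof}

\section{Residue fields}
\label{sect:res}

We return to function fields $K$ and combine the two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\psi$ is injective, then $M=\emptyset$, and Proposition~\ref{prop:emb} is
the assertion.

Suppose that $\psi$ is not injective. Then $M\neq\emptyset$ by
Proposition~\ref{prop:emb}, so compatible valuations exist by
Proposition~\ref{prop:val}. Let $\nu$ be one whose residue field has the
smallest transcendence degree over $k$. It satisfies (1).

The map $\psi_\nu$ satisfies (a$'$), because an element of
$\KK_\nu\setminus\{0,1\}$ lifts to a unit $x$ such that $1-x$ is a unit. No
valuation of $\KK_\nu$ is compatible with $\psi_\nu$. Indeed, its composite
with $\nu$ would be compatible with $\psi$, contrary to (V2) and the choice
of $\nu$. Suppose that $\psi_\nu$ satisfies (b). Then its set $M$ is empty by
Proposition~\ref{prop:val}, and Proposition~\ref{prop:emb} gives the second
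alternative of (3). If $\psi_\nu$ does not satisfy (b), its image lies in one
component, which is the first alternative. Each alternative implies (2).

For (4), let $\mu$ be compatible, with $\psi_\mu$ injective. If $\KK_\mu=k$,
then $\KK_\nu=k$ and there is nothing to prove. Otherwise, every element of
$\mo_\mu$ is a difference of two units with nonconstant residues. Such units
belong to $R$, since $\psi_\mu$ is injective. Thus $\mo_\mu\subseteq\mo_\nu$
by \eqref{eqn:crit}. By (V2) and the choice of $\nu$ the two rings are equal,
and $\psi_\nu=\psi_\mu$.
\end{proof}

\begin{rema}
The assumption that $l$ is algebraic over a finite field is used in Step 4 of
the proof of Proposition~\ref{prop:emb}, and it cannot be dropped. For
$l=\overline{k(z)}$, the inclusion $k(x,y,z)\subset l(x,y)$ induces a map
which satisfies (a) and (b) and has kernel $k(z)^\times/k^\times$. It has no
compatible valuation, since $1+\mm_\nu$ generates the whole field when $\nu$
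is nontrivial. This is alternative (P) of \cite{brt}.
\end{rema}

\end{document}
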